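# Ramsey growth, dp-rank, and the dimension of Ellis groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krupiński, Lee and Moconja proved that a zero-dimensional ambit with finite externally definable Ramsey degrees has a profinite Ellis group. We show that this is the case $k=0$ of a sharp inequality: if the Ramsey degrees of $n$-bit colorings grow as $o(n^{k+1})$, then the Ellis group is a compact group of dimension at most $k$. We also give a Ramsey property that is equivalent to profiniteness. Our method shows that the Ellis group of a definable group has dimension at most its dp-rank. Finally, we answer four further questions of Krupiński, Lee and Moconja.

## 1. Introduction

Let a group $G$ act by homeomorphisms on a nonempty zero-dimensional compact Hausdorff space $X$. Let $\Gamma$ be the Ellis group of this flow, with its $\tau$-topology. We assume neither metrizability nor the existence of a dense orbit.

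Let $\Sigma$ be a nonempty finite family of clopen subsets of $X$. Following [KLM2], an externally definable *$\Sigma$-coloring of length $n$* is a map
$$c:G\to\{0,1\}^n,\qquad c(g)=\big(\mathbf 1_{U_i}(g^{-1}y_i)\big)_{1\le i\le n},\qquad U_i\in\Sigma,\ y_i\in X.$$
Its *degree* is the least $l$ such that every finite $A\subseteq G$ has a translate $hA$ with $|c(hA)|\le l$. Let $R_\Sigma(n)$ be the largest degree of a $\Sigma$-coloring of length $n$, and write $R_U=R_{\{U\}}$. The function $R_\Sigma$ is nondecreasing, and $R_\Sigma(n)\le 2^n$.

The *dimension* of a compact Hausdorff group is the supremum of the dimensions of its Lie quotients. Dimension zero means profinite.

### Previous results

* Krupiński, Lee and Moconja say that an ambit has *separately finite externally definable Ramsey degree* if every $R_\Sigma$ is bounded. They characterize this property dynamically and deduce that it makes $\Gamma$ profinite [KLM2, Theorem 3.17, Corollary 3.19], extending [KLM1]. They show that the converse fails and ask for an exact Ramsey-theoretic characterization of profiniteness [KLM2, Section 5].
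* Ellis groups of tame flows are Hausdorff, by Chernikov–Gannon–Krupiński [CGK] and Basso–Zucker [BZ].
* Building on Hrushovski [Hr], Stonestrom [St] proved that the Ellis group of a definable group is finite-dimensional when the theory and the model are countable and VC-codensity is uniformly bounded. His bound for compact groups with a base of sets of VC-density at most $\delta$ is $(4\delta)^2$.
* Let $p^*(n)$ be the maximal pattern complexity of a subshift, that is, the largest number of patterns on a set of at most $n$ coordinates [KZ]. Le, Pavlov and Schlortt [LPS, Proposition 4.6] treated infinite minimal binary one-dimensional subshifts with $\liminf p^*(n)/n<\infty$. Their maximal equicontinuous factor is an odometer or the product of a circle and a finite cyclic group.

### New results

A family $\mathcal U$ of clopen sets is *generating* if its $G$-translates separate the points of $X$. The flow is a *subshift* if it has a finite generating family.

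**Theorem A.** *Let $\mathcal U$ be a generating family and let $k\ge0$ be an integer.*

*(a) If for each $U\in\mathcal U$ there is $n$ with $R_U(n)<2^n$, then $\Gamma$ is a compact Hausdorff group.*

*(b) If for each $U\in\mathcal U$ there is $n$ with $R_U(n)<2n$, then $\Gamma$ is profinite.*

*(c) If $\liminf_n R_\Sigma(n)/n^{k+1}=0$ for every $\Sigma$, then $\Gamma$ is a compact Hausdorff group and $\dim\Gamma\le k$.*

*(d) If $X$ is a minimal subshift and $\liminf_n R_\Sigma(n)/n^{k}<\infty$ for every $\Sigma$, then either $\dim\Gamma<k$ or $\Gamma$ is a $k$-dimensional Lie group.*

The criterion of [KLM2] follows from (b), and also from the case $k=0$ of (c). The threshold in (b) and the growth rate in (c) are optimal (Section 6). Part (a) is a variant of the theorem of [CGK, BZ], for which we give a short direct proof.

Next we give the requested characterization. For a finite clopen partition $\mathcal P$ of $X$ and $y\in X$, let $c_y^{\mathcal P}$ color $g\in G$ by the cell containing $g^{-1}y$. Say that $X$ has the *path Ramsey property* if, for every minimal subflow $Y$ and every $\mathcal P$, there is a finite clopen partition $\mathcal Q$ such that the following holds for all $n\ge1$.

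> $(\mathrm P_n)$ Let $y_0,\dots,y_n\in Y$, and suppose that $c^{\mathcal P}_{y_0}$ and $c^{\mathcal P}_{y_n}$ differ at every point of $G$. Then for every finite $A\subseteq G$ there are $h\in G$ and $i<n$ such that $c^{\mathcal Q}_{y_i}$ and $c^{\mathcal Q}_{y_{i+1}}$ differ at every point of $hA$.

**Theorem B.** *$\Gamma$ is profinite if and only if $X$ has the path Ramsey property. It is Hausdorff if and only if the same property holds with only $(\mathrm P_2)$ required.*

The proof of Theorem A(c) produces grids of unavoidable colors. These have the following consequence.

**Theorem C.** *Let $G$ be a group definable in a structure $\mathcal N$, and let $\Gamma$ be the Ellis group of the flow $S_{G,\mathrm{ext}}(\mathcal N)$ of external types. If $G$ is strongly dependent, then $\Gamma$ is a finite-dimensional compact Hausdorff group, and*
$$\dim\Gamma\le\operatorname{dp\text{-}rk}(G).$$
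*The same conclusions hold for $\bar G/\bar G^{00}_{\mathcal N}$.*

Here $\bar G$ is $G$ in a monster model. A uniform bound $\delta$ on VC-codensity implies $\operatorname{dp\text{-}rk}(G)\le\delta$, and finite dp-rank implies strong dependence. So Theorem C weakens the hypothesis of Stonestrom's theorem on Ellis groups, removes countability, and gives a linear bound. Equality holds for $\mathrm{SO}(2)^k$ over the real field.

**Corollary D.** *Let $G$ be abelian and let $X$ be a minimal subshift with $\liminf p^*(n)/n^k<\infty$. Then its maximal equicontinuous factor either has dimension less than $k$ or is the product of $\mathbb T^k$ and a finite group.*

The case $G=\mathbb Z$, $k=1$ corresponds to the result of [LPS] quoted above. Section 8 answers Questions 3.37, 3.38 and 5.1 and Problem 4.25 of [KLM2].

## 2. Colorings and the Ellis group

We use standard Ellis theory [Gl; KLM2, Section 2]. Let $E$ be the closure of $G$ in $X^X$. Fix a minimal left ideal $M\subseteq E$ and an idempotent $u\in M$. Then $M=Eu$ is a minimal flow, $pu=p$ for all $p\in M$, and $\Gamma=uM$ is a group with identity $u$.

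An element $\gamma\in\Gamma$ is in the $\tau$-closure of $B\subseteq\Gamma$ if there are nets $g_i\in G$ and $\beta_i\in B$ with $g_i\to u$ and $g_i\beta_i\to\gamma$ in $E$. This topology is quasi-compact and $T_1$, and multiplication is separately continuous. If it is Hausdorff, then $\Gamma$ is a topological group. Factor maps induce continuous epimorphisms of Ellis groups.

The group $\Gamma$ acts freely on $M$ by $G$-flow automorphisms:
$$\gamma\cdot p=p\gamma^{-1}.$$
The dot always denotes this action, which need not be continuous in $\gamma$. For open $W,W'\subseteq M$ put
$$N(W,W')=\{\gamma\in\Gamma:\gamma\cdot W\cap W'\ne\emptyset\}.$$
For $B\subseteq\Gamma$, let $\Lambda_B$ be the closure in $M^2$ of $\{(p,p\beta):p\in M,\ \beta\in B\}$.

The next lemma is a form of the classical description of the $\tau$-topology by graphs; compare [BZ, Section 8].

**Lemma 2.1.**

1. *$\gamma\in\overline B$ if and only if $(u,\gamma)\in\Lambda_B$.*
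2. *Every $N(W,W')$ is open.*
3. *For every neighborhood $O$ of $u$ in $\Gamma$, there is a finite clopen partition of $M$ whose cells $W$ all satisfy $N(W,W)\subseteq O$.*

*Proof.* (1) If $g_i\to u$ and $g_i\beta_i\to\gamma$, then $(g_iu,g_iu\beta_i)\to(u,\gamma)$. Conversely, suppose $(u,\gamma)\in\Lambda_B$, and let $O,O'$ be open neighborhoods of $u,\gamma$ in $E$. Choose $p\in M\cap O$ and $\beta\in B$ with $p\beta\in O'$. Any $g\in G$ sufficiently close to $p$ satisfies $g\in O$ and $g\beta\in O'$.

(2) Let $B$ be the complement of $N(W,W')$. Then $\Lambda_B$ misses $W'\times W$. If $\gamma\in\overline B$, then $\Lambda_B$ contains the orbit closure $\{(p,p\gamma):p\in M\}$ of $(u,\gamma)$. Hence $\gamma\in B$.

(3) By (1), there is a clopen $W\ni u$ such that $W\times W$ misses $\Lambda_{\Gamma\setminus O}$. Then $N(gW,gW)=N(W,W)\subseteq O$ for all $g\in G$. Finitely many sets $gW$ cover $M$, and we refine this cover to a partition. ∎

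For $y\in X$ and clopen $U\subseteq X$ put
$$V(y,U)=\{p\in M:py\in U\},\qquad \mathcal F_\Sigma=\{V(y,U):y\in X,\ U\in\Sigma\}.$$
We have
$$V(y,U)=V(uy,U),\qquad \gamma\cdot V(y,U)=V(\gamma y,U),\qquad gV(y,U)=V(y,gU).$$
In particular, $\mathcal F_\Sigma$ is $\Gamma$-invariant. If $Y$ is a minimal subflow and $y\in uY$, then $uY=uMy=\Gamma y$. So when $X$ is minimal, each $\mathcal F_U$ is a single $\Gamma$-orbit.

If $\mathcal U$ is generating, the families $\mathcal F_{gU}$, for $g\in G$ and $U\in\mathcal U$, together separate the points of $M$. They therefore generate its clopen algebra. Consequently, every $\gamma\ne u$ moves a member of some $\mathcal F_U$ with $U\in\mathcal U$.

The *atoms* of finitely many subsets of $M$ are the nonempty cells of their Venn diagram.

**Lemma 2.2.** *$R_\Sigma(n)$ is the largest number of atoms of $n$ members of $\mathcal F_\Sigma$, with repetitions allowed. In particular, $R_{gU}=R_U$.*

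*Proof.* For a coloring $c$ given by $(y_i,U_i)$, define the locally constant function $\hat c(p)=(\mathbf 1_{U_i}(py_i))_i$ on $E$. Then $c(hA)=\hat c(A^{-1}h^{-1})$, and $|\hat c(M)|$ is the number of atoms of the sets $V(y_i,U_i)$. Taking $h^{-1}$ close to a point of $M$ gives $c(hA)\subseteq\hat c(M)$. This proves the upper bound.

For the lower bound, replace each $y_i$ by $uy_i$. This does not change $\hat c|_M$, and now $\hat c(p)=\hat c(pu)$ for all $p\in E$. By minimality there is a finite $A$ such that $A^{-1}p$ meets every atom, for every $p\in M$. Thus $c(hA)=\hat c(A^{-1}h^{-1}u)=\hat c(M)$ for all $h$. ∎

## 3. Consequences of subexponential growth

In this section we assume:

$$\text{for every $U$ in a generating family $\mathcal U$, there is $n$ with }R_U(n)<2^n.\tag{$*$}$$

A set $V$ *splits* $W$ if both $W\cap V$ and $W\setminus V$ are nonempty.

**Lemma 3.1.** *Let $V\in\mathcal F_{gU}$ with $U\in\mathcal U$. Every nonempty open $W_0\subseteq M$ has finitely many nonempty open subsets that are not simultaneously split by any $\gamma\cdot V$.*

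*Proof.* Otherwise we can split $W_0$, then split both pieces simultaneously, then all four, and so on. For every $n$ this gives $n$ members of $\mathcal F_{gU}$ with $2^n$ atoms, contrary to Lemma 2.2 and $(*)$. ∎

**Proof of Theorem A(a).** If $\Gamma$ is not Hausdorff, some $\gamma\ne u$ cannot be separated from $u$ by disjoint open sets. Choose $U\in\mathcal U$ and $V\in\mathcal F_U$ moved by $\gamma$. Choose $V'\in\{V,M\setminus V\}$ such that $W_0=V'\setminus\gamma\cdot V'$ is nonempty.

For nonempty open $W_1,\dots,W_m\subseteq W_0$ we have
$$u\in\bigcap_jN(V',W_j),\qquad\gamma\in\bigcap_jN(M\setminus V',W_j).$$
These two open sets have a common element $\delta$. Then $\delta\cdot V$ splits every $W_j$, contradicting Lemma 3.1. ∎

**Proof of Theorem A(b).** The argument parallels the $2n$ bound of Kamae and Zamboni [KZ]. Since $2n\le2^n$, part (a) applies. It suffices to show that every $V\in\mathcal F_U$, $U\in\mathcal U$, has an open stabilizer, because these stabilizers have trivial intersection.

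The set $\{\gamma:\gamma\cdot V\subseteq V\}=\Gamma\setminus N(V,M\setminus V)$ is a closed subsemigroup of a compact group, hence a subgroup. So distinct translates of $V$ are incomparable under inclusion.

Suppose that the stabilizer of $V$ is not open. Then $V$ alone has two atoms. Given finitely many translates of $V$, including $V$ itself, choose $\gamma$ that moves $V$ and lies in $N(W,W)$ for each of their atoms $W$.

Some atom $W$ meets $V\setminus\gamma\cdot V$. This atom lies in $V$ and meets $\gamma\cdot W\subseteq\gamma\cdot V$, so $\gamma\cdot V$ splits it. Likewise, $\gamma\cdot V$ splits an atom outside $V$. Adding $\gamma\cdot V$ therefore creates at least two more atoms. By induction $R_U(n)\ge2n$ for all $n$, a contradiction. ∎

Let $\mu$ be the completed Haar probability measure on $\Gamma$. For $W\subseteq M$ and $p\in M$ put
$$W_p=\{\gamma\in\Gamma:\gamma\cdot p\in W\}.$$
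Then $(\delta\cdot W)_p=\delta W_p$ and $W_{\delta\cdot p}=W_p\delta^{-1}$.

The next result compensates for the discontinuity of the action. Its second step adapts the principle that a boundary of positive measure forces independence [Si2, FGJO].

**Proposition 3.2.** *Let $W\subseteq M$ be clopen. For all $p$ in a comeagre subset of $M$, we have $\mu(\partial W_p)=0$ and $u\notin\partial W_p$.*

*Proof.* The conclusion is preserved by Boolean combinations, so we may take $W=V\in\mathcal F_{gU}$ with $U\in\mathcal U$.

Let $\Omega^1$ and $\Omega^0$ be the interiors in $\Gamma\times M$ of $\{(\gamma,p):\gamma\cdot p\in V\}$ and of its complement. The homeomorphisms $(\gamma,p)\mapsto(\gamma\delta^{-1},\delta\cdot p)$ preserve these sets. Thus
$$(\gamma\delta,p)\in\Omega^j\iff(\gamma,\delta\cdot p)\in\Omega^j.\tag{1}$$
The closed set $\Delta=(\Gamma\times M)\setminus(\Omega^0\cup\Omega^1)$ therefore equals $\{(\gamma,p):\gamma\cdot p\in D\}$, where $D=\{p:(u,p)\in\Delta\}$ is closed. We have $\partial V_p\subseteq D_p$. It suffices to prove that $D$ is nowhere dense and that $\mu(D_p)=0$ on a comeagre set.

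*Step 1: $D$ is nowhere dense.* Suppose $W_0=\operatorname{int}D\neq\emptyset$, and let $W'\subseteq W_0$ be nonempty and open. If $\gamma\in N(W',W_0)$, then $(\gamma,p)\in\Delta$ for some $p\in W'$. Hence every neighborhood of $\gamma$ meets both $N(W',V)$ and $N(W',M\setminus V)$. So both of these open sets are dense in $N(W',W_0)$, which is an open neighborhood of $u$.

Given nonempty open $W_1,\dots,W_m\subseteq W_0$, we can therefore find $\delta$ lying in all the sets $N(W_j,V)$ and $N(W_j,M\setminus V)$. Then $\delta^{-1}\cdot V$ splits every $W_j$, contradicting Lemma 3.1.

It follows that
$$\Delta\subseteq\overline{\Omega^0}\cap\overline{\Omega^1}.\tag{2}$$
Indeed, an open box meeting $\Delta$ contains some $(\gamma,p)$ with $\gamma\cdot p\in V$. Perturbing $p$ gives $\gamma\cdot p\in V\setminus D$, so the box meets $\Omega^1$. The same argument applies to $\Omega^0$.

*Step 2: generic sections are null.* Since $\Delta$ is closed and $\Gamma$ is compact, any open set containing $D_p$ contains $D_q$ for all $q$ near $p$. By outer regularity, $\mu(D_q\setminus D_p)\to0$ as $q\to p$.

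Thus the $\Gamma$-invariant function $p\mapsto\mu(D_p)$ is upper semicontinuous. Its set $C$ of continuity points is comeagre and $\Gamma$-invariant. For $p\in C$ we get $\mu(D_q\triangle D_p)\to0$ as $q\to p$. Continuity of translation in $L^1(\mu)$ then gives
$$\mu(D_{\delta\cdot q}\triangle D_p)\to0\quad\text{as }(\delta,q)\to(u,p),\qquad p\in C.\tag{3}$$

Suppose $\mu(D_p)>0$ for some $p\in C$. Starting from $p_\emptyset=p$, we construct $\gamma_1,\dots,\gamma_n\in\Gamma$ and points $p_s\in C$, $s\in\{0,1\}^n$, such that
$$(\gamma_i,p_s)\in\Omega^{s_i}\ \text{ for all }i,s,\qquad\mu\Big(\bigcap_sD_{p_s}\Big)>0.$$
Given these, choose $\gamma_{n+1}\in\bigcap_sD_{p_s}$. Fix $s$ and $j\in\{0,1\}$. By (2) and the density of $C$, there are pairs $(\delta,q)\in\Gamma\times C$ arbitrarily close to $(u,p_s)$ with $(\gamma_{n+1}\delta,q)\in\Omega^j$. Set $p_{sj}=\delta\cdot q$.

If these pairs are close enough, all the membership conditions hold by (1) and the openness of $\Omega^0,\Omega^1$. The new intersection has positive measure by (3). This completes the induction.

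The sets $\gamma_i^{-1}\cdot V$, $i\le n$, now have $2^n$ atoms for every $n$. This contradicts $(*)$. ∎

## 4. Dimension forces grids

We use two topological facts.

* The Poincaré–Miranda theorem: if $f_1,\dots,f_d:[0,1]^d\to[0,1]$ are continuous and $f_j(z)=z_j$ whenever $z_j\in\{0,1\}$, then at some point all the $f_j$ equal $1/2$.
* A compact group of dimension at least $d$ contains a homeomorphic copy of $[0,1]^d$. An infinite-dimensional compact group contains a copy of $[0,1]^{\mathbb N}$ [HM].

Write $[n]=\{1,\dots,n\}$. Products of measures below are completed Radon products, for which Fubini's theorem holds.

**Lemma 4.1.** *Let $A_1,\dots,A_d$ be Haar measurable subsets of a compact Hausdorff group $\Gamma$. Let $\kappa:[0,1]^d\to\Gamma$ be continuous, with*
$$\kappa(z)\in\operatorname{int}A_j\ \text{ if }z_j=1,\qquad\kappa(z)\notin\overline{A_j}\ \text{ if }z_j=0.$$
*Then for every $n$ there are $\alpha_{j,i},\beta_{j,i},x_\eta\in\Gamma$, for $j\in[d]$, $i\in[n]$ and $\eta\in[n]^d$, such that*
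$$x_\eta\in\alpha_{j,i}A_j\,\triangle\,\beta_{j,i}A_j\iff\eta_j=i.$$

*Proof.* We choose the symmetric differences at random. They will have arbitrarily small measure, yet one from each family will meet at a selected point with probability bounded below.

Choose a compact identity neighborhood $O$ such that, for all $t,s\in O$, the set $tsA_j$ contains $\kappa(\{z_j=1\})$ and misses $\kappa(\{z_j=0\})$. Fix
$$0<\varepsilon<\frac{(4/9)^{dn^d}}{dn^{d+1}}.$$
Choose an open identity neighborhood $Q\subseteq O$ such that $\mu(sA_j\triangle s'A_j)\le\varepsilon\mu(O)$ for all $j$ and all $s,s'\in Q$.

Give $O\times Q\times Q$ its normalized Haar measure. For $\omega=(t,s,s')$ in this space put
$$S_j(\omega)=tsA_j\,\triangle\,ts'A_j.$$
Integrating first over $t$ shows that
$$\Pr\big(x\in S_j(\omega)\big)\le\varepsilon\quad\text{for every fixed }x\in\Gamma.\tag{4}$$

The functions
$$f_j(x)=\Pr_{s\in Q}(x\in sA_j)=\frac{\mu(Q\cap xA_j^{-1})}{\mu(Q)}$$
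are continuous. For each $\bar t\in O^d$, the Poincaré–Miranda theorem applies to the functions $z\mapsto f_j(t_j^{-1}\kappa(z))$. It gives $x\in\Gamma$ with $f_j(t_j^{-1}x)=1/2$ for all $j$. By compactness of $O^d$, there is therefore a Borel function $\bar t\mapsto x(\bar t)$ with finite range such that
$$1/3<f_j\big(t_j^{-1}x(\bar t)\big)<2/3\qquad(j\in[d]).$$

For independent $\omega_j=(t_j,s_j,s_j')$, let $\mathcal E(\omega_1,\dots,\omega_d)$ be the event that $x(\bar t)\in S_j(\omega_j)$ for all $j$. Given $\bar t$, these $d$ conditions are independent. Each has probability $2f(1-f)$ for some $f\in(1/3,2/3)$. Hence $\Pr(\mathcal E)\ge(4/9)^d$.

Now take independent $\omega_{j,i}=(t_{j,i},s_{j,i},s'_{j,i})$, and put $x_\eta=x(t_{1,\eta_1},\dots,t_{d,\eta_d})$. By Jensen's inequality, if an event has probability $a$ and we require it for $n$ independent copies of one variable, the resulting probability is at least $a^n$. Applying this to each of the $d$ variables gives
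$$\Pr\big(x_\eta\in S_j(\omega_{j,\eta_j})\text{ for all }\eta,j\big)\ge(4/9)^{dn^d}.$$

If $i\ne\eta_j$, then $\omega_{j,i}$ is independent of $x_\eta$. By (4), the probability that $x_\eta\in S_j(\omega_{j,i})$ for some such $\eta,j,i$ is at most $dn^{d+1}\varepsilon$. This is smaller than $(4/9)^{dn^d}$, so some outcome has all the required incidences and no others. ∎

**Theorem 4.2.** *Assume $(*)$. Let $J$ be a countable set such that $[0,1]^J$ embeds in $\Gamma$. Then there are clopen sets $W_j\subseteq M$, $j\in J$, with the following property. For every finite $J_0\subseteq J$ and every $n$, there are $\alpha_{j,i},\beta_{j,i}\in\Gamma$ and points $p_\eta\in M$, $\eta\in[n]^{J_0}$, such that*
$$p_\eta\in(\alpha_{j,i}\cdot W_j)\,\triangle\,(\beta_{j,i}\cdot W_j)\iff\eta_j=i\qquad(j\in J_0,\ i\in[n]).$$

*Proof.* Let $\kappa$ be the embedding. Let $F_j^0,F_j^1$ be the images of the two faces in direction $j$. They are disjoint compact sets, so there is a closed conjugation-invariant neighborhood $O_j$ of $u$ missing $F_j^1(F_j^0)^{-1}$.

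Apply Lemma 2.1(3) to each $O_j$. By Proposition 3.2, there is one point $p\in M$ such that $\partial W_p$ is null for every cell $W$ of these countably many partitions.

Fix $j$. Some cell $W$ of the $j$-th partition has $\mu(W_p)>0$, and hence $\operatorname{int}W_p\ne\emptyset$. Moreover,
$$W_pW_p^{-1}\subseteq N(W,W)\subseteq O_j.$$
So no left translate of $\overline{W_p}$ meets both $F_j^0$ and $F_j^1$. Cover $F_j^1$ by finitely many sets $\delta\operatorname{int}W_p$, each meeting $F_j^1$. Let $W_j$ be the union of the corresponding sets $\delta\cdot W$.

The set $A_j=(W_j)_p$ is measurable, its interior contains $F_j^1$, and its closure misses $F_j^0$. Apply Lemma 4.1 to the restriction of $\kappa$ to $[0,1]^{J_0}\times\{0\}^{J\setminus J_0}$, and put $p_\eta=x_\eta\cdot p$. ∎

**Proof of Theorem A(c).** The hypothesis implies $(*)$, so $\Gamma$ is a compact Hausdorff group. Suppose $\dim\Gamma\ge k+1$, and apply Theorem 4.2 with $J=[k+1]$.

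There is a finite $\Sigma$ such that each $W_j$ is a Boolean combination of finitely many, say $r_j$, members of $\mathcal F_\Sigma$. The same then holds for every $\Gamma$-translate of $W_j$. Put $r=2\sum_jr_j$. The points $p_\eta$ lie in distinct atoms of $rn$ members of $\mathcal F_\Sigma$. Therefore
$$R_\Sigma(rn)\ge n^{k+1}\quad\text{for all }n.$$
As $R_\Sigma$ is nondecreasing, this contradicts the hypothesis. ∎

**Proof of Theorem C.** An *ict pattern* in $G$ with rows indexed by $J$ consists of formulas $\theta_j(x;z_j)$ and parameters $b_{j,i}$, for $j\in J$ and $i\in\mathbb N$. For each $\eta\in\mathbb N^J$, there must be $x\in\bar G$ that satisfies $\theta_j(x;b_{j,i})$ exactly when $\eta_j=i$. We have $\operatorname{dp\text{-}rk}(G)\ge d$ if there is a pattern with $d$ rows. Strong dependence means that there is no pattern with infinitely many rows [Si1, Chapter 4].

The space $X=S_{G,\mathrm{ext}}(\mathcal N)$ consists of the ultrafilters on the algebra of externally definable subsets of $G$. Let a clopen $U\subseteq X$ be given by $\varphi(x,a)$, and let $y\in X$. Choose $b\in\bar G$ satisfying every formula over $\mathcal Na$ whose trace on $G$ belongs to $y$. Then, for $g\in G$,
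$$gy\in U\iff\ \models\varphi(gb,a).$$
This associates to each $V(y,U)$ an instance of the fixed formula $\psi_U(x;z,w)=\varphi(xz,w)$. Since $G$ is dense in $E$, every finite membership pattern realized by a point of $M$ is realized by an element of $G$ for the associated instances.

If $R_U(n)=2^n$ for all $n$, then $\psi_U$ has the independence property on $G$. This gives an ict pattern with infinitely many rows. So $(*)$ holds, and $\Gamma$ is a compact Hausdorff group.

Suppose $[0,1]^J$ embeds in $\Gamma$, with $J$ countable, and take the sets $W_j$ from Theorem 4.2. For fixed $j$, all the sets $(\alpha\cdot W_j)\triangle(\beta\cdot W_j)$ are given by one Boolean expression in members of fixed families $\mathcal F_U$. They thus correspond to instances of a single formula $\theta_j$. Theorem 4.2 and compactness give an ict pattern with rows indexed by $J$.

Taking $J=\mathbb N$ shows that $\Gamma$ is finite-dimensional. Taking $J$ finite gives the inequality. Finally, $\bar G/\bar G^{00}_{\mathcal N}$ is a continuous homomorphic image of $\Gamma$ [KP]. ∎

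## 5. The critical exponent

Packing estimates were used to bound dimension in [Hr]. We need the following form of Haussler's packing lemma [Ha], and recall Chazelle's proof [Ma, Section 5.3].

**Lemma 5.1.** *Let $\mathcal S$ be a finite family of measurable sets in a probability space with measure $\nu$. Suppose that $\mathcal S$ has VC-dimension at most $v$, where $v\ge1$, and at most $T$ traces on any $m$ points. If $\nu(S\triangle S')\ge8v/m$ for all distinct $S,S'\in\mathcal S$, then $|\mathcal S|\le2T$.*

*Proof.* Sample $m$ independent points. Weight each resulting trace in $\{0,1\}^m$ by the number of sets producing it. Join two traces if they differ in exactly one coordinate, and give the edge the smaller of their weights.

Every subgraph has at most $v$ times as many edges as vertices [Ha]. Repeatedly deleting a vertex of degree at most $2v$ shows that the total edge weight is at most $2v|\mathcal S|$.

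Condition on all sample points but one. They divide $\mathcal S$ into at most $T$ classes. The remaining point splits a class of size $b$ into parts of sizes $b_1,b_2$, contributing weight $\min(b_1,b_2)\ge b_1b_2/b$. The expectation of this is at least $(b-1)4v/m$. Summing over classes and coordinates gives $4v(|\mathcal S|-T)\le2v|\mathcal S|$. ∎

**Proof of Theorem A(d).** By (c), $\Gamma$ is a compact group of dimension at most $k$. Suppose that its dimension is $k$. Choose a continuous finite-dimensional unitary representation $\phi$ whose image has dimension $k$, and let $K=\ker\phi$. It suffices to show that $K$ is finite.

Put $|\gamma|=\|\phi(\gamma)-1\|$, using the operator norm. There is a constant $c_0$ such that $\mu\{\gamma:|\gamma|<\varepsilon\}\le c_0\varepsilon^k$ for all $\varepsilon>0$.

Fix $y\in uX$ and a finite generating family $\mathcal U$. Choose a finite clopen partition $\mathcal P$ of $M$ such that each $V(y,U)$, $U\in\mathcal U$, is a union of cells, and each cell satisfies $N(P,P)\subseteq\{\gamma:|\gamma|<1\}$. Let $C$ be the comeagre $\Gamma$-invariant set of points $p$ for which all $\partial P_p$ are null. On $C$ define the pseudometric
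$$\rho(p,q)=\mu\{\delta:\delta\cdot p\text{ and }\delta\cdot q\text{ lie in different cells}\}=\tfrac12\sum_{P\in\mathcal P}\mu(P_p\triangle P_q).$$
Let $Z$ be the associated metric space. The group $\Gamma$ acts on $Z$ by isometries, with continuous orbit maps.

*The action on $Z$ is faithful.* Given $\gamma\ne u$, choose $U\in\mathcal U$ and $V\in\mathcal F_U$ moved by $\gamma$. By Proposition 3.2 there is $p\in C\cap(V\triangle\gamma^{-1}\cdot V)$ with $u\notin\partial V_p\cup\partial V_{\gamma\cdot p}$. Then $V_p\triangle V_{\gamma\cdot p}$ is a neighborhood of $u$. Since $X$ is minimal, $V$ is a $\Gamma$-translate of $V(y,U)$. Left invariance of $\mu$ now gives $\rho(p,\gamma\cdot p)>0$.

*An upper packing bound.* Let $\operatorname{pk}(\varepsilon)$ be the supremum of the sizes of finite subsets of $Z$ with pairwise distances at least $\varepsilon$. Choose $\Sigma$ and $r$ such that every cell is a Boolean combination of $r$ members of $\mathcal F_\Sigma$.

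In the probability space $\Gamma\times\mathcal P$, consider the sets $S_p=\{(\delta,P):\delta\cdot p\in P\}$, $p\in C$. The measure of $S_p\triangle S_q$ is $2\rho(p,q)/|\mathcal P|$. By Lemma 2.2 these sets have at most $R_\Sigma(rm)$ traces on $m$ points. In particular, their VC-dimension has a finite bound $v\ge1$. Lemma 5.1 gives $\operatorname{pk}(4v|\mathcal P|/m)\le2R_\Sigma(rm)$. Hence
$$\liminf_{\varepsilon\to0}\varepsilon^k\operatorname{pk}(\varepsilon)<\infty.\tag{5}$$

*A lower packing bound.* If $\delta\cdot p$ and $\delta\gamma\cdot p$ lie in one cell $P$, then $\delta\gamma\delta^{-1}\in N(P,P)$, so $|\gamma|<1$. Thus $|\gamma|\ge1$ implies $\rho(z,\gamma\cdot z)=1$ for all $z\in Z$.

If $|\gamma|>0$, choose an eigenvalue $e^{i\theta}$ of $\phi(\gamma)$ with $|\gamma|\le|\theta|\le\pi$. For $j=\lfloor\pi/|\theta|\rfloor$ we have $|\gamma^j|\ge1$. The triangle inequality gives $1\le j\rho(z,\gamma\cdot z)$, and so
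$$\rho(z,\gamma\cdot z)\ge|\gamma|/\pi.$$

Fix $z\in Z$ and put $B_\varepsilon=\{\gamma:\rho(z,\gamma\cdot z)<\varepsilon\}$. Suppose $\lambda_1,\dots,\lambda_t\in K$ send $z$ to distinct points. For small $\varepsilon$, the sets $\lambda_iB_\varepsilon$ are disjoint and lie in $\{\gamma:|\gamma|<\pi\varepsilon\}$. Thus $\mu(B_\varepsilon)\le c_0(\pi\varepsilon)^k/t$.

A maximal $\varepsilon$-separated subset of $\Gamma\cdot z$ has at least $1/\mu(B_\varepsilon)$ elements. Distinct orbits are compact and so lie at positive distance. Consequently,
$$\liminf_{\varepsilon\to0}\varepsilon^k\operatorname{pk}(\varepsilon)\ge\frac1{c_0\pi^k}\sum_z|K\cdot z|,$$
where $z$ ranges over representatives of the $\Gamma$-orbits in $Z$.

By (5), there are finitely many representatives, and each has an open stabilizer in $K$. Choose a conjugation-invariant neighborhood $O$ of $u$ such that $K\cap O$ fixes all the representatives. Then $K\cap O$ fixes all of $Z$, so it is trivial. Hence $K$ is finite. ∎

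## 6. Abelian subshifts and sharpness

**Proof of Corollary D.** Suppose that each member of $\Sigma$ depends on at most $r$ coordinates. We claim that
$$R_\Sigma(n)\le p^*(rn).\tag{6}$$
Since $G$ is abelian, it is central in $E$. Thus $gu\in\Gamma$ and $(gu)\cdot p=g^{-1}p$. By minimality of $M$, the set $Gu$ meets every basic open set $\gamma N(W,W)=N(W,\gamma\cdot W)$. It is therefore dense in $\Gamma$.

Fix $y\in uX$. Any $n$ members of $\mathcal F_\Sigma$ have the form $\gamma_i\cdot V(y,U_i)$. By Lemma 2.1(2), the nonemptiness of an atom is an open condition in each $\gamma_i$ separately. So we can replace the $\gamma_i$, one at a time, by elements $g_iu$ without losing atoms. The resulting sets are the preimages of $g_i^{-1}U_i$ under $p\mapsto py$. This proves (6).

The maximal equicontinuous factor is a compact abelian group and is its own Ellis group. Hence it is a quotient of $\Gamma$, and Theorem A(d) applies. ∎

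**Sharpness.** A Sturmian subshift has $p^*(n)=2n$ [KZ] and has an irrational circle rotation as a factor. For its generating cylinder $U$, (6) gives $R_U(n)\le2n$, while $\Gamma$ is not profinite. So the strict inequality in Theorem A(b) cannot be relaxed.

The product of $d$ Sturmian subshifts is a minimal $\mathbb Z^d$-subshift with $p^*(n)\le(2n)^d$, and it has $\mathbb T^d$ as a factor. It satisfies $R_\Sigma(n)=O(n^d)$ for every $\Sigma$, and $\dim\Gamma=d$. Taking $d=k$ shows that the bound in (c) is attained. Taking $d=k+1$ shows that its hypothesis cannot be weakened to $O(n^{k+1})$.

## 7. Proof of Theorem B

Write $x\sim_{\mathcal P}x'$ if $x$ and $x'$ lie in the same cell of $\mathcal P$. Write $x\perp_{\mathcal P}x'$ if $c_x^{\mathcal P}$ and $c_{x'}^{\mathcal P}$ differ everywhere. The latter relation is closed and $G$-invariant, hence preserved by $E$.

For $y\in uX$, let $H_y=\{\gamma\in\Gamma:\gamma y=y\}$ and
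$$O(y,\mathcal P)=\{\gamma:py\sim_{\mathcal P}p\gamma y\text{ for some }p\in M\}=\bigcup_{U\in\mathcal P}N\big(V(y,U),V(y,U)\big).$$
These are versions of the neighborhoods in Furstenberg's topology. They are open and symmetric, contain $u$, and satisfy $O(y,\mathcal P)H_y=O(y,\mathcal P)$.

For $\alpha,\beta\in\Gamma$, the orbit closure of $(\alpha y,\beta y)$ is the minimal flow $M(\alpha y,\beta y)$. Therefore
$$\alpha y\perp_{\mathcal P}\beta y\iff\alpha^{-1}\beta\notin O(y,\mathcal P).\tag{7}$$

**Lemma 7.1.** *Every open set containing $H_y$ contains some $O(y,\mathcal Q)$.*

*Proof.* Let $B$ be the complement of the open set, and suppose that $B$ meets every $O(y,\mathcal Q)$. By compactness there is $(p,q)\in\Lambda_B$ with $py=qy$. Multiply on the left by $s=(up)^{-1}\in\Gamma$. This gives $(u,sq)\in\Lambda_B$ and $sqy=y$. By Lemma 2.1(1), $sq\in B\cap H_y$, a contradiction. ∎

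*Necessity.* Suppose that $\Gamma$ is profinite. Given $Y$ and $\mathcal P$, fix $y\in uY$ and an open normal subgroup $L\subseteq O(y,\mathcal P)$. By Lemma 7.1, choose $\mathcal Q$ with $O(y,\mathcal Q)\subseteq LH_y$. Then, for every $n$,
$$O(y,\mathcal Q)^n\subseteq O(y,\mathcal P).\tag{8}$$
If $\Gamma$ is only Hausdorff, let $L$ instead be a conjugation-invariant open neighborhood of $u$ with $L^2\subseteq O(y,\mathcal P)$. This gives (8) for $n=2$.

We show that (8) implies $(\mathrm P_n)$. Let $y_0,\dots,y_n\in Y$ with $y_0\perp_{\mathcal P}y_n$, and write $uy_i=\alpha_iy$. By (7), $\alpha_0^{-1}\alpha_n\notin O(y,\mathcal P)$. By (8), some $\alpha_i^{-1}\alpha_{i+1}$ lies outside $O(y,\mathcal Q)$. Thus $uy_i\perp_{\mathcal Q}uy_{i+1}$. Given a finite $A$, any $h\in G$ with $h^{-1}$ sufficiently close to $u$ in $E$ satisfies the conclusion of $(\mathrm P_n)$.

*Sufficiency.* Let $\gamma\ne u$. Choose $y\in uX$ with $\gamma y\ne y$. By Lemma 7.1 there is $\mathcal P$ with $\gamma\notin O(y,\mathcal P)$. Take $\mathcal Q$ from the Ramsey property for $Y=My$ and $\mathcal P$.

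We show that $(\mathrm P_n)$ implies (8). Let $\beta_1,\dots,\beta_n\in O(y,\mathcal Q)$ and put $y_i=\beta_1\cdots\beta_iy$. Each pair $(y_i,y_{i+1})$ generates a minimal flow that meets the open relation $\sim_{\mathcal Q}$. So there is a finite $A$ such that, for all $h$ and $i$, the colorings $c^{\mathcal Q}_{y_i}$ and $c^{\mathcal Q}_{y_{i+1}}$ agree somewhere on $hA$. By $(\mathrm P_n)$, the relation $y_0\perp_{\mathcal P}y_n$ fails. Now (7) gives $\beta_1\cdots\beta_n\in O(y,\mathcal P)$.

If (8) holds for $n=2$, then $O(y,\mathcal Q)$ and $\gamma O(y,\mathcal Q)$ are disjoint. Since $\gamma$ was arbitrary, $\Gamma$ is Hausdorff. If (8) holds for all $n$, then $O(y,\mathcal Q)$ generates an open subgroup omitting $\gamma$. Hence $\Gamma$ is profinite. ∎

## 8. Four questions from [KLM2]

### 8.1. A trivial Ellis group with unbounded degrees

Question 5.1 of [KLM2] asks, in equivalent form, whether every $R_\Sigma$ must be bounded when all subshift factors of an ambit have finite Ellis groups. The answer is no. The example also shows that Theorem A(b) applies to strictly more ambits than the criterion of [KLM2].

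**Proposition 8.1.** *There is a subshift over $F_2\times\mathbb Z$ with a dense orbit, a trivial Ellis group, and a generating clopen set $U$ such that $R_U(n)=n+1$.*

*Proof.* Let $B$ be the boundary of the free group $F=F_2$. It is a minimal proximal $F$-flow. Choose $b_*\in B$ with trivial stabilizer, and pairwise disjoint nonempty clopen sets $B_i$, $i\in\mathbb N$, converging to $b_*$.

Define equivariant maps $\theta_i:B\to\{0,1\}^F$ by $\theta_i(b)(f)=\mathbf 1_{B_i}(f^{-1}b)$. Their images $Y_i$ are minimal and proximal. For $f\ne f'$ we have $fB_i\cap f'B_i=\emptyset$ for all large $i$. So any point of $Y=\overline{\bigcup_iY_i}$ outside $\bigcup_iY_i$ has at most one entry equal to $1$. Every minimal subflow of $Y$ is therefore some $Y_i$ or $\{0\}$.

Let $\iota:\mathbb N\to\mathbb N$ take each value infinitely often. Define $x_0\in Y^{\mathbb Z}\subseteq\{0,1\}^{F\times\mathbb Z}$ by
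$$x_0(m)=\theta_{\iota(\lfloor\sqrt{|m|}\rfloor)}(b_*),$$
and let $X$ be its orbit closure.

For each $l$, every sufficiently long interval contains $l$ consecutive equal rows of $x_0$. This property passes to all points of $X$. Hence every minimal subflow of $X$ contains a constant sequence of rows, and so is the diagonal copy of some $Y_i$ or of $\{0\}$. Every $Y_i$ occurs, by the choice of $\iota$.

For $y\in uX$ and $\gamma\in\Gamma$, the pair $(y,\gamma y)$ is thus proximal, and it generates a minimal flow. So $\gamma y=y$, and $\Gamma$ is trivial.

Let $U$ be the cylinder of configurations with value $1$ at the identity. A product $Y_{i_1}\times\dots\times Y_{i_n}$ is proximal, so its only minimal subflow is $(\theta_{i_1},\dots,\theta_{i_n})(B)$. Hence, if $uy_j\in Y_{i_j}$ for each $j$, the sets $V(y_j,U)$ have as many atoms as the sets $B_{i_j}$. Points with $uy=0$ give $V(y,U)=\emptyset$. Lemma 2.2 yields $R_U(n)=n+1$. ∎

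### 8.2. Automorphism groups

The following solves Problem 4.25 of [KLM2].

**Proposition 8.2.** *Let $\mathcal N$ be any structure, and give $G=\operatorname{Aut}(\mathcal N)$ the topology of pointwise convergence. The universal $G$-ambit has all $R_\Sigma$ bounded if and only if $\mathcal N$ has separately finite embedding Ramsey degree.*

*Proof.* The "if" direction is in [KLM2, Section 4.3]. For the converse, fix a finite tuple $\bar a$ and put $\Omega=G\bar a$. We need a uniform bound on the degrees of the maps $g\mapsto\chi(g\bar a)$, where $\chi$ ranges over the finite colorings of $\Omega$. We may assume that $\Omega$ is infinite.

Up to renaming colors, these maps are the $\{U\}$-colorings of the flow $\{0,1\}^\Omega$, where $U=\{x:x(\bar a)=1\}$. It suffices to show that this flow has a dense orbit. It is then a factor of the universal ambit and inherits its bound.

We use a version of Neumann's separation lemma: if $F\subseteq\Omega$ is finite and $S\subseteq\Omega$ has $|S|<|\Omega|$, then some $gF$ misses $S$. We argue by induction on $|F|$. After translating $F$, we may pick $a\in F\setminus S$. For $s\in S$ choose $g_s$ with $g_sa=s$. By induction, some $h(F\setminus\{a\})$ misses $S\cup\bigcup_{s\in S}g_sS$. If $ha\notin S$, take $g=h$. If $ha=s\in S$, take $g=g_s^{-1}h$.

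There are $|\Omega|$ finite binary patterns on $\Omega$. By transfinite recursion we can place translates of all of them on disjoint sets. Any configuration extending these patterns has a dense orbit. ∎

### 8.3. Definable colorings

A coloring of an ambit $(X,x_0)$ is *definable* if all its parameters $y_i$ lie in $Gx_0$. The next result was proved for abelian groups in [KLM2] and asked in general as Question 3.37. The use of the Lovász local lemma follows [ABT].

**Proposition 8.3.** *For every infinite group $G$ there is a clopen $U\subseteq\beta G$ whose definable $\{U\}$-colorings have unbounded degree.*

*Proof.* Choose distinct $a_1,a_2,\dots\in G$, and enumerate the pairs of distinct elements of this sequence by $j\in\mathbb N$. Choose finite sets $T_j\subseteq G$ of sizes $m_j\ge1$ such that the numbers $w_j=2^{-m_j/6}$ satisfy $\sum_jm_jw_j\le1/48$.

Choose $S\subseteq G$ by independent fair coin tosses. If $\{a,a'\}$ is the $j$-th pair and $h\in G$, let $\mathcal E_{j,h}$ be the event
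$$\mathbf 1_S\big((ha)^{-1}b\big)=\mathbf 1_S\big((ha')^{-1}b\big)\quad\text{for all }b\in T_j.$$
Each of these $m_j$ pairs of coordinates meets at most two others. So we can select at least $m_j/3$ disjoint pairs, and $\Pr(\mathcal E_{j,h})\le w_j^2$.

The event $\mathcal E_{j,h}$ shares coordinates with at most $4m_jm_l$ events $\mathcal E_{l,h'}$. Since $1-w\ge4^{-w}$ for $0\le w\le1/2$,
$$w_j\prod_l(1-w_l)^{4m_jm_l}\ge w_j\,2^{-8m_j/48}=w_j^2.$$
By the asymmetric local lemma, any finitely many of the events can be avoided. By compactness, some $S$ avoids them all.

Let $U$ be the clopen set determined by $S$. Given $t$, let $T$ be the union of the sets $T_j$ for the pairs from $\{a_1,\dots,a_t\}$. The definable coloring $g\mapsto(\mathbf 1_S(g^{-1}b))_{b\in T}$ is injective on every $h\{a_1,\dots,a_t\}$. Its degree is therefore at least $t$. ∎

Finally, Question 3.38 of [KLM2] asks whether bounded degrees for definable colorings imply bounded degrees for externally definable ones. They do not. Take the full shift $\{0,1\}^{\mathbb Z}$ with a point $x_0$ of dense orbit. Since $x_0$ has arbitrarily long runs of zeros, every definable coloring has degree $1$. But for the cylinder $U=\{x:x(0)=1\}$, every map $\mathbb Z\to\{0,1\}^n$ is a $\{U\}$-coloring. Reduction modulo $2^n$ shows that $R_U(n)=2^n$.
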